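\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{xcolor}
\usepackage{mdframed}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}

\newcommand{\eps}{\varepsilon}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\lp}{\mathrm{opt}_{LP}}
\newcommand{\near}{\mathrm{near}}
\newcommand{\calP}{\mathcal{P}}

\title{A Simple Greedy Rounding\\ for (Metric) $k$-Means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The $k$-Means problem asks for $k$ centers in a metric space that minimize the total squared distance from the input points to their closest centers. A randomized $(3+2\sqrt2+\eps)$-approximation was given in [Charikar, Cohen-Addad, Gao, Grandoni, Lee, van Wijland - FOCS'25]. In that proof, and in the later ones with better factors, much of the effort goes into opening no more than $k$ centers. We give a short, self-contained proof of the theorem, in the stronger form of a deterministic $(5+\eps)$-approximation.

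Our starting point is the potential function used to analyze iterative randomized rounding in [Byrka, Guo, Hu, Li, Wan, Wang - FOCS'26]. We add to it an exponential penalty on the number of centers, and decrease the sum greedily. The greedy algorithm may get stuck at a fractional solution. Our main observation is that this is harmless: the fractional connections that remain have negligible cost, so they can be rounded with a large constant loss. As a result there is no random process to analyze, and no need to move the LP solution to a grid of constant size.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

Clustering problems ask to group points so that nearby points end up together. In \emph{(metric) $k$-Means}, the input consists of a set $D$ of $n$ \emph{clients}, a set $F$ of \emph{facilities} (or \emph{centers}), a metric $d$ on $D\cup F$, and an integer $k\ge1$. The task is to \emph{open} a set $S\subseteq F$ of $k$ centers that minimizes
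\[
\cost(S):=\sum_{j\in D}d^2(j,S),\qquad\text{where } d(j,S):=\min_{i\in S}d(j,i).
\]
Extra centers never increase the cost, so it suffices to open at most $k$. We fix an optimal solution $\OPT$ and write $\opt$ for its cost.

The problem is hard to approximate below $1+8/e\approx3.94$ \cite{JMS02}. Local search gives a $(25+\eps)$-approximation \cite{GT08}, and the primal-dual method gives $9+\eps$ \cite{ANSW20}. Charikar, Cohen-Addad, Gao, Grandoni, Lee, and van Wijland \cite{CCG25} obtained a randomized $(3+2\sqrt2+\eps)$-approximation, where $3+2\sqrt2\approx5.83$. They design a greedy algorithm for facility location and then follow the framework of \cite{CGLSS25}: they compress the algorithm into few phases, interpolate between two of its executions to open $k+O(\log n/\eps^2)$ centers, and treat the instances where this surplus matters by a second algorithm, based on sampling, guessing, and submodular maximization.

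A simpler route, with factor $5+\eps$, was found by Byrka, Guo, Hu, Li, Wan, and Wang \cite{BGH26a}, and their framework was recently streamlined in \cite{BGH26b}. It has three steps. First, a dependent rounding turns the LP openings into multiples of a constant while losing only a factor $1+\eps$. Second, a slightly biased random process opens $k+O_\eps(1)$ centers. Third, the reduction of Li and Svensson \cite{LS16}, extended to squared distances, removes the surplus.

We reprove the main theorem of \cite{CCG25} in the following form.

\begin{theorem}\label{thr:main}
For every constant $\eps>0$, (metric) $k$-Means has a deterministic polynomial-time $(5+\eps)$-approximation, and in particular a $(3+2\sqrt2+\eps)$-approximation.
\end{theorem}

The factor is that of \cite{BGH26a}; our contribution is the proof. We replace the first step above by rounding the openings up, and the second by a greedy algorithm followed by a crude rounding. From the third step we drop the sparsification of the instance. The only outside result that we use is that linear programs can be solved in polynomial time. Section~\ref{sec:overview} outlines the argument and says which ingredients are borrowed.

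\subsection{Related Work}

The best factor that we know of for metric $k$-Means is $4.9+\eps$, obtained by a spectral dual-fitting analysis within the framework of \cite{CGLSS25} \cite{ACC26}. The Euclidean case admits a factor $11/3+\eps$ \cite{BGH26b}. For $k$-Median, where distances are not squared, both \cite{CGLSS25} and \cite{BGH26a} give $2+\eps$, and factors below $2$ appear in \cite{BCF26,BGH26b}. The preprint \cite{OAI26} presents a deterministic $(1+2/e+\eps)$-approximation for $k$-Median. It also goes through a constant grid and a random process, which it then derandomizes.

\section{Overview of our Approach}
\label{sec:overview}

We combine two algorithms. The first one achieves the desired factor with a constant number of extra centers.

\begin{theorem}\label{thr:bicriteria}
For every constant $\eps\in(0,1]$ there are an integer $\Delta=O(\eps^{-4}\log(2/\eps))$ and a deterministic polynomial-time algorithm that finds at most $k+\Delta$ centers of cost at most $(5+9\eps)\opt$.
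\end{theorem}

The second one gets rid of one extra center almost for free.

\begin{theorem}\label{thr:removal}
For every constant $\eta\in(0,1]$ there is a deterministic polynomial-time algorithm that, given $S\subseteq F$ with $|S|>k$, finds $S'\subseteq F$ with $|S'|<|S|$ and $\cost(S')\le(1+\eta)\max\{\cost(S),\opt\}$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thr:main}]
Assume $\eps\le 1$ and compute $S$ by Theorem~\ref{thr:bicriteria}. While $|S|>k$, replace $S$ by the set given by Theorem~\ref{thr:removal} with $\eta=\eps/(2\Delta)$. There are at most $\Delta$ replacements, and each multiplies $\max\{\cost(S),\opt\}$ by at most $1+\eta$. Since $(1+\eta)^\Delta\le e^{\eps/2}\le1+\eps$, the final cost is at most $(1+\eps)(5+9\eps)\opt$. It remains to rescale $\eps$.
\end{proof}

The rest of this section is informal, and the proofs do not depend on it.

\paragraph{The Iterative Rounding of Byrka et al.}
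The algorithm of \cite{BGH26a} starts from an LP solution. It repeatedly opens a facility $t$, chosen with probability proportional to its fractional opening, and deletes the fractional facilities that have $t$ in their nearest unit of opening. This preserves the total opening in expectation. At any time, a client is served partly by surviving fractional facilities, and for the rest by its closest open center. Let $V$ and $P$ be the total costs of these two parts. The potential $\Phi=\alpha V+P$ does not increase in expectation when $\alpha\ge5$. Our Lemma~\ref{lem:gain} is this calculation, with opening and deletion accounted for separately as in \cite{BGH26b}.

\paragraph{The Obstacle to Controlling the Number of Centers.}
To stay within $k+O_\eps(1)$ centers, \cite{BGH26b} cuts the openings into equal \emph{tokens}, splits the steps that delete too many tokens, and slightly favors the steps that lower the total opening. An exponential function of the total opening then becomes a supermartingale. However, the bias harms a client each time it loses a token, and these errors accumulate. This is why each client must start with a constant number of tokens, which takes a delicate preprocessing of the LP solution.

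\paragraph{Our Algorithm.}
We also use tokens, an exponential function, and a cap on the number of deletions. But we put the exponential into the objective, and make a move only if it decreases the sum of $\Phi$ and this penalty. Thus no error accumulates, and a client may have polynomially many tokens. The price is that we may get stuck before the solution is integral.

We only analyze the final state. For $\alpha=5+\eps$, the moves of \cite{BGH26a} taken together gain $\eps V$ more than they lose. The slope of the penalty is nearly constant over the range of one move, so the penalty can offset only a tiny fraction of the losses, which in turn are at most $\Phi$. Hence, if no move is improving, $V$ is a tiny fraction of $\Phi$ (Section~\ref{sec:greedy}). We can then finish with any rounding that preserves $P$ and multiplies $V$ by a constant. We give an elementary one, with constant $576$ (Section~\ref{sec:extra}).

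\paragraph{Opening $k$ Centers.}
The algorithm behind Theorem~\ref{thr:removal} is the post-processing step of Li and Svensson \cite{LS16}; similar ideas appear in \cite{ABS10}. Their analysis first makes the instance sparse by guessing and deleting facilities. We use an averaging argument instead: if many centers of $S$ are far from $\OPT$, then one of them is cheap to close (Section~\ref{sec:removal}).

\section{Preliminaries}
\label{sec:prelim}

We write $[a]^+:=\max\{a,0\}$, $S+i:=S\cup\{i\}$, and $S-i:=S\setminus\{i\}$. Distances and $\eps$ are rational, and ties are broken arbitrarily.

\paragraph{LP Relaxation and Basic Assumptions.}
Let $(x,y)$ be an optimal solution, of value $\lp\le\opt$, to the relaxation
\[
\min\Big\{\sum_{i\in F,\,j\in D}d^2(i,j)\,x_{ij}\ :\ \sum_{i\in F}x_{ij}=1\ \ \forall j,\quad 0\le x_{ij}\le y_i\ \ \forall i,j,\quad \sum_{i\in F}y_i\le k\Big\}.
\]
If $\lp=0$, every client is located at a facility with $y_i\ge1$, and these at most $k$ facilities have cost $0$. So we assume $\lp>0$.

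\paragraph{Tokens.}
Let $N:=|F|$, and place $\lceil Ny_i\rceil$ \emph{tokens} at each facility $i$. A token has the distances of its facility, and opening a token means opening its facility. The set $T$ of all tokens satisfies $N\le|T|\le N(k+1)$. Let $T_j$ consist of the $N$ tokens closest to client $j$. Spreading each $x_{ij}$ evenly over the tokens at $i$ gives weights that sum to $1$ and are at most $1/N$ each. Among all such weights, the uniform ones on $T_j$ are the cheapest for $j$. Therefore
\begin{equation}\label{eq:tokens}
\frac1N\sum_{j\in D}\sum_{u\in T_j}d^2(j,u)\le\lp.
\end{equation}

\paragraph{Inequalities for Squared Distances.}
We use $(a+b)^2\le2a^2+2b^2$ and $(2a+b)^2\le6a^2+3b^2$. Both follow from $2ab\le a^2+b^2$.

\section{Greedy Algorithm}
\label{sec:greedy}

Fix $\eps\in(0,1]$, and let $\alpha:=5+\eps$ and $L:=\lceil2000/\eps^2\rceil$. A \emph{state} $(S,Y)$ consists of a nonempty set $S\subseteq F$ of open centers and a set $Y\subseteq T$ of surviving tokens. Its \emph{size} is $m:=|S|+|Y|/N$. For a client $j$, define
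\[
\Phi_j(S,Y):=\frac1N\sum_{u\in T_j\cap Y}\min\{\alpha d^2(j,u),\,d^2(j,S)\}+\frac1N\sum_{u\in T_j\setminus Y}d^2(j,S),
\]
and let $\Phi:=\sum_j\Phi_j$. Notice that $0\le\Phi_j(S,Y)\le d^2(j,S)$, and that opening a center never increases $\Phi_j$.

We need two other ways to write $\Phi$. The first shows that deleting a token $u$ has a price $w_S(u)\ge0$ that does not depend on $Y$:
\begin{equation}\label{eq:linear}
\Phi(S,Y)=\cost(S)-\sum_{u\in Y}w_S(u),\qquad w_S(u):=\frac1N\sum_{j:\,u\in T_j}\big[d^2(j,S)-\alpha d^2(j,u)\big]^+.
\end{equation}
For the second, let $A_j:=\{u\in T_j\cap Y:\alpha d^2(j,u)<d^2(j,S)\}$ be the \emph{active} tokens of $j$, and let
\[
V_j:=\frac1N\sum_{u\in A_j}d^2(j,u),\qquad P_j:=\Big(1-\frac{|A_j|}N\Big)d^2(j,S).
\]
Then $\Phi_j=\alpha V_j+P_j$. Hence $\Phi=\alpha V+P$, where $V:=\sum_jV_j$ and $P:=\sum_jP_j$.

A state of size $m$ pays the \emph{penalty}
\[
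Z(m):=\eps\cdot\lp\cdot e^{\gamma(m-k-2)},\qquad\text{where }\gamma:=N\ln\Big(1+\frac1{NL^2}\Big)\in\Big[\frac1{2L^2},\frac1{L^2}\Big].
\]
The exact value of $\gamma$ only serves to make the penalty of every state a rational number of polynomial length.

\begin{mdframed}[hidealllines=true,backgroundcolor=gray!15]
\begin{algorithm}[\textsc{Greedy Rounding}]\label{alg:greedy}\ \\[0.2cm]
\textbf{Initialization:} Let $S$ consist of one arbitrary facility, and let $Y\leftarrow T$.\\[0.2cm]
While there are $i\in F$ and $R\subseteq Y$ such that $\Phi+Z$ is strictly smaller at $(S+i,\,Y\setminus R)$ than at $(S,Y)$, set $(S,Y)\leftarrow(S+i,\,Y\setminus R)$.
\end{algorithm}
\end{mdframed}

We allow $i\in S$ and $R=\emptyset$. Each move enlarges $S$ or shrinks $Y$, so there are at most $|F|+|T|$ moves. By \eqref{eq:linear}, for given $i$ and $|R|$ it is best to delete the tokens of smallest price $w_{S+i}$. Thus the algorithm runs in polynomial time.

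For the rest of this section, $(S,Y)$ is the final state, and $m,\Phi,V$ refer to it.

\begin{lemma}[Cost and Size]\label{lem:size}
We have $\Phi\le(5+2\eps)\lp$ and $m\le k+2+2L^2\ln(7/\eps)$.
\end{lemma}
\begin{proof}
The initial state has potential at most $\alpha\cdot\lp$ by \eqref{eq:tokens}, and size at most $k+2$. Hence at the end $\Phi+Z(m)\le(5+2\eps)\lp$. Both terms are nonnegative. This gives the first bound, and also $e^{\gamma(m-k-2)}\le7/\eps$, which gives the second.
\end{proof}

It remains to show that $V$ is small. Assume that $|Y|\ge N$; the other case will be easy. For $u\in Y$, let $\near(u)$ consist of the $N$ tokens of $Y$ closest to $u$. For $t\in Y$, let
\[
R_t:=\{u\in Y:t\in\near(u)\},\qquad r_t:=|R_t|/N.
\]
Every token of $Y$ lies in exactly $N$ of the sets $R_t$, so
\begin{equation}\label{eq:balance}
\sum_{t\in Y}(1-r_t)=0.
\end{equation}
Consider the move that opens $t$ and deletes $R_t$. The \emph{gain} of the opening and the \emph{loss} of the deletion are
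\[
G_t:=\Phi(S,Y)-\Phi(S+t,Y)\ge0,\qquad H_t:=\sum_{u\in R_t}w_{S+t}(u)\ge0.
\]
Let $G:=\frac1N\sum_{t\in Y}G_t$ and $H:=\frac1N\sum_{t\in Y}H_t$.

\begin{lemma}[Gain versus Loss]\label{lem:gain}
If $|Y|\ge N$, then $H\le\Phi$ and $G-H\ge\eps V$.
\end{lemma}
\begin{proof}
We prove both inequalities for the contributions $G^j$ and $H^j$ of a single client $j$ to $G$ and $H$. Write $b:=d^2(j,S)$, $c_u:=d^2(j,u)$, and $s:=|A_j|/N\le1$.

Opening $t\in A_j$ brings $\Phi_j$ to at most $c_t$, and opening any other token does not increase it. So
\begin{equation}\label{eq:G}
G^j\ge\frac1N\sum_{t\in A_j}(\Phi_j-c_t)=s\Phi_j-V_j=(\alpha s-1)V_j+s(1-s)b.
\end{equation}
A token $u\in T_j\cap Y$ that is not active has $\alpha c_u\ge b\ge d^2(j,S+t)$ for all $t$. Hence
\[
H^j=\frac1{N^2}\sum_{u\in A_j}\ \sum_{t\in\near(u)}\big[d^2(j,S+t)-\alpha c_u\big]^+.
\]
Fix $u\in A_j$. Sort both $A_j$ and $\near(u)$ by distance from $u$, and match the $q$-th token of $A_j$ to the $q$-th token of $\near(u)$, for $q=1,\dots,sN$. If $v\in A_j$ is matched to $t$, then $d(u,t)\le d(u,v)$, because $A_j\subseteq Y$. Therefore
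\[
d(j,t)\le d(j,u)+d(u,v)\le2d(j,u)+d(j,v),
\]
and the term of $t$ is at most $[6c_u+3c_v-\alpha c_u]^+\le c_u+3c_v$. For each of the $(1-s)N$ unmatched tokens $t\in\near(u)$, the term is at most $b-\alpha c_u$, which is positive as $u$ is active. Altogether,
\begin{equation}\label{eq:H}
H^j\le\frac1{N^2}\sum_{u,v\in A_j}(c_u+3c_v)+\frac{1-s}N\sum_{u\in A_j}(b-\alpha c_u)=4sV_j+s(1-s)b-\alpha(1-s)V_j.
\end{equation}
The right-hand side is at most $4V_j+(1-s)b\le\Phi_j$. Subtracting \eqref{eq:H} from \eqref{eq:G} gives $G^j-H^j\ge(\alpha-1-4s)V_j\ge\eps V_j$.
\end{proof}

The next lemma is the only place where we use that no move is improving.

\begin{lemma}[Negligible Fractional Cost]\label{lem:small}
If $|Y|\ge N$, then $576\,V\le\eps\Phi$.
\end{lemma}
\begin{proof}
Fix $t\in Y$ and let $r:=\min\{r_t,L\}$. Consider the move that opens $t$ and deletes the $rN$ tokens of $R_t$ of smallest price $w_{S+t}$. It leads to a state of size at most $m+1-r$. By the mean value theorem,
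\[
Z(m+1-r)-Z(m)=\lambda_t(1-r),
\]
where $\lambda_t>0$ is a value of the derivative $Z'$ on the interval $[m+1-L,\,m+1]$. We claim that
\begin{equation}\label{eq:local}
G_t\le\frac L{L-1}\,H_t+\lambda_t(1-r_t).
\end{equation}
Indeed, the move is not improving. If $r_t\le L$, this gives $G_t\le H_t+\lambda_t(1-r_t)$, and \eqref{eq:local} follows. If $r_t>L$, the deleted tokens have total price at most $(L/r_t)H_t$, so
\[
0\le G_t\le\frac L{r_t}\,H_t+\lambda_t(1-L).
\]
The right-hand side is nonnegative, so we may multiply it by $\frac{r_t-1}{L-1}\ge1$. This gives \eqref{eq:local} again.

Now divide \eqref{eq:local} by $\lambda_t$ and sum over $t\in Y$. The last terms cancel by \eqref{eq:balance}, and we get
\[
\sum_{t\in Y}\frac{G_t}{\lambda_t}\le\frac L{L-1}\sum_{t\in Y}\frac{H_t}{\lambda_t}.
\]
On an interval of length $L$, the function $Z'$ varies by a factor $e^{\gamma L}\le e^{1/L}\le\frac L{L-1}$. Hence $G\le(\frac L{L-1})^2H\le(1+\frac3L)H$, where we used $L\ge5$. By Lemma~\ref{lem:gain},
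\[
\eps V\le G-H\le\frac3L\,H\le\frac3L\,\Phi\le\frac{\eps^2}{576}\,\Phi.\qedhere
\]
\end{proof}

\section{\texorpdfstring{$(5+O(\eps))$}{(5+O(eps))}-Approximation with \texorpdfstring{$O_\eps(1)$}{O(1)} Extra Centers}
\label{sec:extra}

In this section we prove Theorem~\ref{thr:bicriteria}. We arrange the surviving tokens on a line and open every $N$-th one, which is systematic sampling \cite{Mad49}. The order is built by a heaviest-first rule, in the spirit of \cite{CKMN01}. The resulting guarantee resembles the chance coverage of \cite{HLPST19}, for all radii at once.

\begin{lemma}[Ordering]\label{lem:order}
Any $Y\subseteq T$ can be ordered in polynomial time so that the following holds for all $j\in D$ and $u\in Y$. If $q$ tokens of $Y$ lie within distance $d(j,u)$ of $j$, then some $q$ consecutive tokens lie within distance $24\,d(j,u)$ of $j$.
\end{lemma}
\begin{proof}
Let $\rho_0$ be the smallest positive distance, and let $\rho_h:=4^h\rho_0$. We build coarser and coarser partitions $\calP_0,\calP_1,\dots$ of $Y$, where the parts of $\calP_h$ have diameter at most $\rho_h$. The partition $\calP_0$ groups the tokens by facility.

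Given $\calP_h$, let $U_j$ be the union of the parts that have a token within distance $\rho_h$ of client $j$. All of $U_j$ is within distance $2\rho_h$ of $j$, so its diameter is at most $4\rho_h=\rho_{h+1}$. Scan the nonempty sets $U_j$ from largest to smallest cardinality, and select each one that is disjoint from those already selected. The partition $\calP_{h+1}$ consists of the selected sets and of the parts of $\calP_h$ outside them. Every nonempty $U_j$ meets a selected set, possibly itself, with at least $|U_j|$ tokens. That part of $\calP_{h+1}$ lies within distance $2\rho_h+4\rho_h=6\rho_h$ of $j$.

We stop after processing the first $h$ for which $\rho_h$ is at least the largest distance. The number of levels is thus polynomial in the input length. Since the partitions are nested, we can order $Y$ so that every part of every partition is consecutive.

If $d(j,u)=0$, the part of $\calP_0$ containing $u$ proves the claim. Otherwise take the least $h$ with $\rho_h\ge d(j,u)$, so that $\rho_h\le4d(j,u)$. At this level $|U_j|\ge q$. Hence some part of $\calP_{h+1}$ has at least $q$ tokens and lies within distance $6\rho_h\le24\,d(j,u)$ of $j$.
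\end{proof}

\begin{proof}[Proof of Theorem \ref{thr:bicriteria}]
Let $(S,Y)$ be the output of Algorithm~\ref{alg:greedy}. Order $Y$ by Lemma~\ref{lem:order}, and split it into (possibly empty) classes $C_1,\dots,C_N$ according to position modulo $N$. Return the cheapest of the $N$ solutions $S\cup C_a$. It has at most $|S|+\lceil|Y|/N\rceil\le m+1$ centers. By Lemma~\ref{lem:size} we can take $\Delta:=3+\lceil2L^2\ln(7/\eps)\rceil$.

We bound the average cost of the $N$ solutions. Fix a client $j$, and let $u_1,u_2,\dots$ be its active tokens in order of distance from $j$. For each $q\le|A_j|\le N$, some $q$ consecutive tokens lie within distance $24\,d(j,u_q)$ of $j$, and they belong to $q$ different classes. So the $q$-th closest class to $j$ is within distance $24\,d(j,u_q)$. For the other $N-|A_j|$ classes we connect $j$ to $S$. Summing over the clients,
\begin{equation}\label{eq:round}
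\frac1N\sum_{a=1}^N\cost(S\cup C_a)\le576\,V+P.
\end{equation}
If $|Y|\ge N$, this is at most $(1+\eps)\Phi$ by Lemma~\ref{lem:small}. If $|Y|<N$, the tokens $u_q$ themselves lie in different classes, so \eqref{eq:round} holds with right-hand side $V+P\le\Phi$. In both cases, Lemma~\ref{lem:size} shows that the returned solution costs at most $(1+\eps)(5+2\eps)\lp\le(5+9\eps)\opt$.
\end{proof}

\section{Removal of One Extra Center}
\label{sec:removal}

In this section we prove Theorem~\ref{thr:removal}. Let $\delta:=\eta/36\le1/6$. Since $|S|>k\ge1$, we can define for each $i\in S$
\[
\ell_i:=d(i,S-i)>0,\qquad D_i:=\{j\in D:d(j,i)\le\ell_i/3\}.
\]
Distinct $i,i'\in S$ satisfy $d(i,i')\ge\max\{\ell_i,\ell_{i'}\}$. In particular, the sets $D_i$ are disjoint.

\begin{mdframed}[hidealllines=true,backgroundcolor=gray!15]
\begin{algorithm}[\textsc{RemoveCenter}, after \cite{LS16}]\label{alg:remove}\ \\[0.2cm]
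Return the cheapest nonempty set among the following candidates.
\begin{enumerate}
\item For each $i\in S$, the set $S-i$.
\item For each $X\subseteq S$ and $U\subseteq F$ with $|U|<|X|<16/\delta^3$, the set $U\cup\{f_i:i\in S\setminus X\}$. Here $f_i$ minimizes $\sum_{j\in D_i}d^2(j,U+f)$ over all $f\in F$ with $d(i,f)\le\delta\ell_i$.
\end{enumerate}
\end{algorithm}
\end{mdframed}

\begin{proof}[Proof of Theorem \ref{thr:removal}]
There are $|F|^{O(1/\delta^3)}$ candidates, and each has fewer than $|S|$ centers. Let $M:=\max\{\cost(S),\opt\}$. We show that some candidate costs at most $(1+\eta)M$, distinguishing two cases by the size of
\[
X:=\{i\in S:d(i,\OPT)>\delta\ell_i\}.
\]

\medskip\noindent\textbf{Case 1: $|X|\ge16/\delta^3$.}
Assign each client to one closest center of $S$. If $j$ is assigned to $i\in X$, then $\delta\ell_i<d(i,\OPT)\le d(j,S)+d(j,\OPT)$. Hence
\[
d(j,S-i)\le d(j,S)+\ell_i\le\frac2\delta\big(d(j,S)+d(j,\OPT)\big).
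\]
Closing $i$ affects only the clients assigned to $i$, so
\[
\sum_{i\in X}\big(\cost(S-i)-\cost(S)\big)\le\frac8{\delta^2}\big(\cost(S)+\opt\big)\le\frac{16M}{\delta^2}.
\]
Thus some $i\in X$ has $\cost(S-i)\le\cost(S)+\delta M\le(1+\eta)M$.

\medskip\noindent\textbf{Case 2: $|X|<16/\delta^3$.}
For each $i\in S\setminus X$, pick $o_i\in\OPT$ with $d(i,o_i)\le\delta\ell_i$. These centers are distinct, because $\delta<1/2$. Let $U$ consist of the other centers of $\OPT$. Then $|U|\le k-|S|+|X|<|X|$, so the algorithm tries the pair $(X,U)$. Let $S'$ be the resulting candidate.

Consider first a client $j\in D_i$ with $i\in S\setminus X$. For every other $i'\in S\setminus X$,
\[
d(j,o_{i'})\ge d(i,i')-\frac{\ell_i}3-\delta\ell_{i'}\ge\frac{d(i,i')}2\ge\frac{\ell_i}3+\delta\ell_i\ge d(j,o_i).
\]
So $d(j,\OPT)=d(j,U+o_i)$. As $o_i$ was an admissible choice for $f_i$,
\[
\sum_{j\in D_i}d^2(j,S')\le\sum_{j\in D_i}d^2(j,U+f_i)\le\sum_{j\in D_i}d^2(j,U+o_i)=\sum_{j\in D_i}d^2(j,\OPT).
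\]

Consider next a client $j$ in none of these sets $D_i$. For every $i\in S\setminus X$ we have $d(j,o_i)\ge\ell_i/3-\delta\ell_i\ge\ell_i/6$, and therefore
\[
d(j,f_i)\le d(j,o_i)+2\delta\ell_i\le(1+12\delta)\,d(j,o_i).
\]
Since also $U\subseteq S'$, it follows that $d(j,S')\le(1+12\delta)\,d(j,\OPT)$.

Summing over all clients, $\cost(S')\le(1+12\delta)^2\opt=(1+\eta/3)^2\opt\le(1+\eta)M$.
\end{proof}

\end{document}
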